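\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem{coro}[subsection]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\sG}{\mathsf G}
\newcommand{\cG}{\mathcal G}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\Spin}{\mathsf{Spin}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\Pf}{\operatorname{Pf}}

\begin{document}
\title[Exceptional groups of Lie type]{Stable rationality and unramified
cohomology for exceptional groups of Lie type}
\author{Claude}
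\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in the defining characteristic, linear quotients by
simply-connected finite groups of exceptional Lie type are stably rational,
except possibly for $E_8(q)$ and, with $q$ odd, $E_7(q)$. For these two
families we show that unramified stable cohomology vanishes at every prime.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k=\bar\F_p$, let $\sG$ be a simple simply-connected algebraic group over
$k$, and let $F$ be a Steinberg endomorphism of $\sG$, i.e., one with a power
equal to a Frobenius map. Put $G=\sG^F$, and let $V$ be a faithful
representation of $G$ over $k$. We ask whether $V/G$ is stably rational.
Obstructions come from the \emph{stable cohomology} $H^i_{k,s}(G,\Z/\ell)$,
the image of $H^i(G,\Z/\ell)$ in the Galois cohomology of $k(V)^G$. Its
subgroup of unramified classes
$$
H^i_{k,un}(G,\Z/\ell)\subset H^i_{k,s}(G,\Z/\ell)
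$$
vanishes for $i>0$ when $V/G$ is stably rational.

Bogomolov, Petrov and Tschinkel \cite{BPT} conjectured this vanishing for all
finite simple groups. Their main theorem gives stable rationality of $V/G$ for
$\SL_n(\F_q)$, $\mathsf{Sp}_{2n}(\F_q)$ and their twisted forms. These are the
types in which all $\sG$-torsors over fields are trivial. Their vanishing
theorem excludes $\ell=2,3$ in types $F_4,E_6,E_7$, and $\ell=2,3,5$ in type
$E_8$. The case $i=2$ is settled in \cite{Ku}. For invariants of orthogonal
groups, see \cite{CK}, \cite{Ke}. Rationality for alternating groups was
recently proved in \cite{STZ}, where the analogous problem for groups of Lie
type is raised.

Our main result covers groups $\sG$ which do have nontrivial torsors.

\begin{thm}\label{thm:main}
Let $G=\sG^F$ be one of the following groups:
\begin{enumerate}
\item ${}^2B_2(q)$, $G_2(q)$, ${}^2G_2(q)$, ${}^3D_4(q)$, $F_4(q)$,
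${}^2F_4(q)$, $E_6(q)$, ${}^2E_6(q)$;
\item $E_7(q)$ or $\Spin^{\pm}_n(q)$, with $q$ even and $n$ arbitrary;
\item $\Spin^{\pm}_n(q)$, with $q$ odd and $n\le 12$.
\end{enumerate}
Then $V/G$ is stably rational over $k$.
\end{thm}

There is no restriction on $q$ in (1). In characteristic $2$, only $E_8$ is
left. One would like to have the theorem for all $\sG$, and we do not achieve
this. The next result shows that it would solve Noether's problem for the
connected groups $\Spin_n$, $n$ even, which is open beyond the range $n\le14$
of \cite{RS}.

\begin{thm}\label{thm:spin}
Let $q$ be odd and $n$ even. Let $G$ be the spin group of a quadratic form of
rank $n$ over $\F_q$ whose determinant is not a square. Then $V/G$ is stably
birational to the quotient of a generically free representation of $\Spin_n$
by $\Spin_n$. In particular, it is stably rational for $n=14$ as well.
\end{thm}

On the cohomological side we remove all the excluded primes.

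\begin{thm}\label{thm:coho}
Let $\sG$ be simply-connected of exceptional type. Then
$$
H^i_{k,un}(\sG^F,\Z/\ell)=0\quad\text{for all } i>0
\text{ and all primes }\ell .
$$
\end{thm}

As in \cite{BPT}, we start from Lang's theorem. It presents $V/G$, stably, as a
family of torsors under twisted forms of $\sG$. We determine where these
torsors have points, and study the rationality of this locus and of the twisted
groups.

Section~\ref{s:gen} sets up the method, and Section~\ref{s:spin} applies it to
spin groups. Section~\ref{s:alb} treats the groups attached to Albert algebras.
Theorem~\ref{thm:main} is completed in Section~\ref{s:exc}. In
Section~\ref{s:st} we bound the stable cohomology of $E_7(q)$ and $E_8(q)$, and
in Section~\ref{s:un} we deduce Theorem~\ref{thm:coho}.

\section{Equivariant birational geometry}\label{s:gen}

In Sections~\ref{s:gen}--\ref{s:exc} all fields contain $k$. Stable
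birationality is denoted by $\sim$.

Let $H$ be an affine group scheme of finite type over $k$ acting on a variety
$X$. We allow $X$ to have several components if they are permuted transitively.
Choose an open subset $U$ of a representation of $H$ such that $U\to U/H$ is a
torsor. Write $[X/H]$ for the stable birational class of $(X\times U)/H$, and
put $BH=[\mathrm{pt}/H]$. Thus $BG$ is the class of $V/G$.

By the no-name lemma, $[X/H]$ depends only on the quotient stack. It is
unchanged if we replace $X$ by an invariant dense open subset or by an
equivariant vector bundle. In particular, $[(H\times^{H'}X')/H]=[X'/H']$, and we
may divide by a normal subgroup that acts freely.

For an $H$-torsor $E$ over a field, let ${}^EX$ be the twist of $X$. Call a
subgroup $H'\subset H$ \emph{good} if all twists of $H/H'$ are stably rational.
This holds if $H/H'$ is an open orbit in a representation, or in a product of
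projectivized representations.

\begin{lemm}\label{l:twist}
If ${}^EX\sim{}^EY$ for all $E$, then $[X/H]=[Y/H]$. If $H'\subset H$ is good,
then $[X/H]=[X/H']$.
\end{lemm}

\begin{proof}
The generic fiber of $(X\times U)/H\to U/H$ is a twist of $X$. For the second
claim, use $[X/H']=[(X\times H/H')/H]$.
\end{proof}

A geometrically integral $K$-variety has \emph{property} (R) if it is stably
rational over every extension of $K$ over which it has a point. Examples are
torsors under stably rational groups, twisted flag varieties such as smooth
quadrics, and Weil restrictions of the latter.

\begin{lemm}\label{l:R}
If $X$ and $Y$ have property {\rm (R)} and have points over the same extensions
of $K$, then $X\sim Y$.
\end{lemm}

\begin{proof}
Both projections of $X\times Y$ have stably rational generic fibers.
\end{proof}

\begin{lemm}\label{l:center}
Let $Z\subset H$ be a central cyclic subgroup of order prime to $p$, and $X$ an
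irreducible $H$-variety. Then $[X/H]=[(X/Z)/H]$.
\end{lemm}

\begin{proof}
Since $BZ$ is stably rational, $[X/H]=[X/(H\times Z)]$, where the factor $Z$
acts trivially. After the automorphism $(h,z)\mapsto(hz,z)$, this factor acts
through $Z\subset H$. Let it act faithfully on $\A^1$. The quotient of $\A^1$
by the kernel of the action on $X$ is again a line with a linear action. Hence
$({}^EX\times\A^1)/Z\sim{}^EX/Z$ for every $H$-torsor $E$.
\end{proof}

Now let $\sG$ be any connected reductive group with a Steinberg endomorphism
$F$. Let $\sG_F$ be the variety $\sG$ with the action $h\cdot g=hgF(h)^{-1}$.
By the Lang--Steinberg theorem, $g\mapsto gF(g)^{-1}$ is an equivariant
isomorphism $\sG/\sG^F\to\sG_F$. Therefore
\begin{equation}\label{e:lang}
B\sG^F=[\sG_F/\sG],\qquad {}^E\sG_F=\operatorname{Isom}(F_*E,E),
\end{equation}
and a $\sG^F$-torsor over $K$ is a $\sG$-torsor $E$ together with a point of
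${}^E\sG_F(K)$. The variety ${}^E\sG_F$ is a torsor under the twisted group
$\Aut(E)$.

For the Frobenius map $F_q$ of the split group, $(F_q)_*E=E^{(q)}$ is the base
change of $E$ along $K\to K$, $x\mapsto x^q$.

\begin{lemm}\label{l:perf}
Let $X$ be a $\sG$-variety defined over $\F_p$, and assume that
$F_*E\simeq E$. If ${}^EX$ has a point over the perfect closure of $K$, then it
has one over $K$.
\end{lemm}

\begin{proof}
For all large $q$, the twist of $X$ by $E^{(q)}$ has a $K$-point. Moreover,
$E^{(q)}\simeq E$ for infinitely many $q$.
\end{proof}

\begin{coro}\label{c:triv}
If every torsor with $F_*E\simeq E$ is trivial, then $B\sG^F$ is stably
rational. This applies to every $F$ when $p=2$ and $\sG$ is $G_2$ or $\Spin_n$.
In particular, it covers ${}^2B_2(q)$, and ${}^3D_4(q)$ for even $q$.
\end{coro}

\begin{proof}
The varieties ${}^E\sG_F$ and $E$ have points exactly when $E$ is trivial, and
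are then rational. So $[\sG_F/\sG]$ is the class of the quotient of $\sG$ by
translations, which is a point.

Over a perfect field $K$ of characteristic $2$, all ternary quadratic forms are
isotropic and $H^1(K,\mu_2)=1$. Thus torsors under $G_2$ and $\Spin_n$ are
trivial over $K$. Apply Lemma~\ref{l:perf} to $X=\sG$.
\end{proof}

We will also use two standard facts. First, reductive groups of absolute rank
at most $2$ are rational over any field (Chevalley, Grothendieck,
Voskresenskii). Second, a homomorphism of simple simply-connected groups
multiplies the Rost invariant by its Rost multiplier \cite{GMS}. The multiplier
of $F_q$ is $q^2$, so that of $F$ is $q$ if $F^2=F_q$.

\section{Equivariant birational geometry of spin groups}\label{s:spin}

In this section $p$ is odd. Let $\sG$ be the spin group of $\sum x_i^2$, in the
Clifford algebra with generators $e_1,\dots,e_n$. Let $F_0$ be the $q$-Frobenius
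for this basis. The finite spin groups correspond to $F=F_0$ and, for even $n$
and nonsquare determinant, to $F=\operatorname{Int}(e_1)\circ F_0$.

The preimage $\tilde D\subset\sG$ of the diagonal subgroup of $\SO_n$ is good.
Indeed, a twist of $\sG/\tilde D$ parametrizes orthogonal frames of anisotropic
lines, and is open in a tower of projective bundles. Since $F_0$ fixes
$\tilde D$ pointwise, \eqref{e:lang} and two applications of
Lemma~\ref{l:twist} give
\begin{equation}\label{e:conj}
BG=[\sG/\sG],\quad\text{respectively}\quad BG=[\sG e_1/\sG],
\end{equation}
for the action by ordinary conjugation.

\begin{proof}[Proof of Theorem~\ref{thm:spin}]
The central element $e_1\cdots e_n$ acts on $\sG e_1$ by $-1$. By
Lemma~\ref{l:center}, we may replace $\sG e_1$ by the nonidentity component of
$\mathsf O_n$. A twist of this component contains a reflection. It is thus
isomorphic to a group $\SO(\phi)$, which is rational by the Cayley transform.
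Hence $BG=B\Spin_n$. This is stably rational for $n\le14$, by \cite{RS}.
\end{proof}

The next proposition completes the proof of Theorem~\ref{thm:main}(3).

\begin{prop}
For $n\le12$, the class $[\sG/\sG]$ in \eqref{e:conj} is stably rational.
\end{prop}

\begin{proof}
The twists of $\sG$ are groups $\Spin(\phi)$, where $\phi$ has trivial
discriminant and Clifford invariant.

Let $n\le10$. By Pfister's classification, $\phi$ is isotropic or is a neighbor
of a Pfister form $\rho$. In the first case take $\rho$ hyperbolic. Over every
extension, the spinor norms of $\phi$ are the nonzero values of $\rho$.
Consider the variety $\mathrm{sn}(g)=\rho(v)$, where $g$ lies in the special
Clifford group, which is rational. Projection to $g$ shows that this variety is
rational. The generic fiber of the projection to $v$ is $\Spin(\phi)$. So
$\Spin(\phi)$ is stably rational (cf.\ \cite{CM}), and
$[\sG/\sG]=B\Spin_n$. Apply \cite{RS}.

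Let $n=11$ or $12$. Let $S$ be a half-spin representation of $\Spin_{12}$, with
quartic invariant $\Delta$. The groups $\Spin_{12}$ and $\Spin_{11}$ act
transitively on the nonzero level sets of $\Delta$, with scheme-theoretic
stabilizers $\SL_6$ and $\SL_5$ \cite{Ig}, \cite{GG}. Put
$$
X=\{(s,s')\in S^2:\ \Delta(s)=\Delta(s')\ne0\}.
$$
After twisting, a fiber of the map $(g,s)\mapsto(s,gs)\in X$ is a torsor under a
group $\SU(h)$. The trace form of the hermitian form $h$ is $\phi$, or a subform
of codimension one. This torsor induces the trivial $\Spin(\phi)$-torsor. By
Witt cancellation and Jacobson's theorem that a hermitian form is determined by
its trace form, it induces the trivial $\mathsf U(h)$-torsor. The determinant
$\mathsf U(h)\to\mathsf U_1$ has a section, and $\mathsf U(h)$ is rational. So
the torsor is trivial and $\SU(h)$ is stably rational. Thus
$[\sG/\sG]=[X/\Spin_n]$.

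We have $[X/\Spin_{11}]=[(X\times\Sigma)/\Spin_{12}]$, where $\Sigma$ is the unit
sphere. The central involution acting trivially on $S$ acts on $\Sigma$ by $-1$,
and $\Sigma/\pm1$ is open in $\PP^{11}$. By Lemma~\ref{l:center}, it remains to
treat $n=12$.

The stabilizer $H$ of a general line $ks_0\subset S$ is an extension of $\mu_4$
by $\SL(W)$, $\dim W=6$. As $\SL(W)$-modules, the vector representation is
$W\oplus W^*$, and $S=k\oplus\Lambda^2W\oplus\Lambda^2W^*\oplus k$. Hence
$[X/\Spin_{12}]=[X'/H]$, where
$$
X'=\{(t;\alpha,x,y,\beta;w,w^*):\
\Delta(\alpha,x,y,\beta)=t^4\Delta(s_0)\}.
$$
The endomorphism $a=xy$ of $W$ satisfies a cubic equation with coefficients
$\sigma_1,\sigma_2$ and $\sigma_3=\pm\Pf(x)\Pf(y)$. Put
$m_j=\langle w^*,a^jw\rangle$. The vectors $a^jw$, $a^jxw^*$, $0\le j\le2$,
generically form a basis of $W$. In this basis the coordinates of $x,y,w,w^*$
are rational functions of $\sigma_1,\sigma_2,\sigma_3,m_0,m_1,m_2$. So $\SL(W)$
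acts generically freely on the quadruples $(x,y,w,w^*)$, and
$$
\Pf(x),\ \Pf(y),\ \sigma_1,\ \sigma_2,\ m_0,\ m_1,\ m_2
$$
are coordinates on the quotient. With a suitable normalization \cite{Ig},
$$
\Delta=(\alpha\beta-\sigma_1)^2+4\alpha\Pf(y)+4\beta\Pf(x)-4\sigma_2 .
$$
The equation of $X'$ eliminates $\sigma_2$. An element of $H$ preserves or
exchanges dual summands, so $\mu_4$ acts linearly on the remaining nine
coordinates. Therefore $[X'/H]=B\mu_4$, which is stably rational.
\end{proof}

\section{Groups attached to Albert algebras}\label{s:alb}

Here the characteristic is arbitrary; see \cite{GPR}, \cite{Pe2} for background.
Let $J$ be an Albert algebra over $K$, with norm $N$, adjoint $\#$, bilinear
trace $T$ and operators $U_x$. Let
$$
\Aut(J)\subset\SL(J)\subset\Str(J)
$$
be the groups of automorphisms, of isometries of $N$, and of similarities of
$N$. Their dimensions are $52$, $78$, $79$. The group $\Str(J)$ is known to be
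$R$-trivial \cite{ACP}, \cite{Th}. We need stable rationality. As in those
papers, we reduce to stabilizers of cubic subalgebras.

Call $x\in J$ \emph{regular} if $L=K[x]$ is cubic \'etale. Then $J=L\oplus C$,
where $C=L^\perp$ is an $L$-module with a quadratic form $Q:C\to L$. Over a
separable closure, $J$ consists of hermitian $3\times3$ matrices over the
octonions $O$, the algebra $L$ is the diagonal, $C=O^3$, and
$$
Q(c)=(n(c_1),n(c_2),n(c_3)),\qquad N(c)=t(c_1c_2c_3).
$$
Here $n$ and $t$ are the norm and trace of $O$. The group $H=\Aut(J/L)$ is a
form of $\Spin_8$. Put $\delta(c)=N(c)^2-4N_{L/K}(Q(c))$. We use three facts.

\begin{itemize}
\item[(A)] Let $\delta(c)$ and $Q(c)$ be invertible. Then $L$ and $c$ generate a
form $A_c$ of the Jordan algebra $M_3^+$. The $H$-orbit of $c$ is the fiber of
$(Q,N)$ through $c$, and the stabilizer is a form of $\SL_3$.
\item[(B)] An isomorphism between two subalgebras of $J$ which are forms of
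$M_3^+$ extends to an automorphism of $J$ (\cite{PST}; \cite{Pe} in all
characteristics).
\item[(C)] There is a $3$-fold Pfister form $n_J$ over $K$ which is the norm of
the coordinate octonion algebra over every extension reducing $J$. It depends
only on $N$ up to similarity. It is hyperbolic if and only if $J$ is a first
Tits construction (Serre, Rost, Petersson--Racine; see \cite{Pe2}).
\end{itemize}

To see (A), pass to $\bar K$ and rescale the $c_i$. The group $\Spin_8$ is
transitive on the product of two unit spheres, with stabilizer $G_2$, so we may
take $c=(1,1,a)$. The group $G_2$ is transitive on octonions with a given
separable characteristic polynomial, with stabilizer $\SL_3$. Finally, $A_c$
consists of the hermitian matrices over $\bar K[a]$.

\begin{lemm}\label{l:H}
The group $H$ is stably rational.
\end{lemm}

\begin{proof}
Let $Z$ be the smooth variety of pairs $(c,c')$, with $c$ as in (A),
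$Q(c')=Q(c)$ and $N(c')=N(c)$. A fiber of $(h,c)\mapsto(c,hc)\in Z$ is a torsor
under a form of $\SL_3$. All its points induce the same isomorphism
$A_c\to A_{c'}$, which is therefore rational. By (B), the torsor is trivial.
Hence $H\sim Z$.

The map $Z\to C$, $(c,c')\mapsto w=c'-c$, is dominant, since a general $h\in H$
has no eigenvalue $1$ on $C$. Its generic fiber is open in the variety of $c$
such that
$$
Q(c,w)+Q(w)=0,\qquad T(c^\#,w)+T(c,w^\#)+N(w)=0.
$$
This is a quadric in an affine space of dimension $21$. Take a general $c$ with
$Q(c,w)=0$. For $\lambda\in L$ we have
$$
T((\lambda c)^\#,w)=\operatorname{Tr}_{L/K}(b\lambda^\#),
$$
where $b_1=t(w_1c_2c_3)$, and so on, so that $b$ is invertible. Thus the
projective closure of the quadric meets the plane $\PP(Lc)$ at infinity in a
smooth conic. This conic has the point $\lambda=\nu^{-1}$, for any invertible
$\nu$ with $\operatorname{Tr}_{L/K}(b\nu)=0$. So the quadric is geometrically
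integral and has a smooth rational point. Hence $Z$ is rational.
\end{proof}

\begin{lemm}\label{l:Q}
Let $\eta$ be the norm form of the discriminant algebra of $L$. Write
$\eta\perp-n_J=Q_0\perp\mathbb H$, with $\mathbb H$ the hyperbolic plane. Then
$Q$ is similar to $Q_0\otimes L$.
\end{lemm}

\begin{proof}
Extend scalars to a field factor of $L$. This produces a primitive idempotent
$e$ of $L$, and the quadratic trace on its Peirce $0$-space is $\eta\perp-Q$.
Completing $e$ to a frame shows that this form is also
$\mathbb H\perp\gamma n_J$, for some $\gamma$. So $Q$ is Witt equivalent to
$\eta\perp-\gamma n_J$. The latter form is thus isotropic, and $\eta$ and
$\gamma n_J$ share a nonzero value $a$. Then $\eta\simeq a\eta$ and
$\gamma n_J\simeq an_J$, whence $Q\simeq aQ_0$.
\end{proof}

Let $M\subset\Str(J)$ be the group of all $g$ acting on $L$ as multiplication by
an element $\nu(g)\in L^\times$. It contains the scalars and the $U_\lambda$,
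$\lambda\in L^\times$, with $\nu(U_\lambda)=\lambda^2$. So we have an exact
sequence
$$
1\to H\to M\stackrel{\nu}{\longrightarrow}R_{L/K}\Gm\to1,
$$
and $M$ is smooth and connected of dimension $31$. It is generated by $H$ and
the $U_\lambda$. Hence it preserves $C$, and $Q(gc)=\nu(g)^\#Q(c)$.

The next proof follows Gille's method for norm principles \cite{Gi}.

\begin{lemm}\label{l:norm}
For $(c,d)$ in a dense open subset of $C^2$, the element $Q(c)Q(d)$ lies in
$\nu(M(K))$. The same holds over all extensions of $K$.
\end{lemm}

\begin{proof}
Put $c(z)=d+z(c-d)$ and $m=Q(c(z))Q(d)\in L[z]$. We may assume that
$N_{L/K}(m)$ is separable and nonzero at $0$ and $1$. Away from its zeros,
$P=\nu^{-1}(m)$ is an $H$-torsor.

Over an extension of $K(z)$ where a primitive idempotent $e_1$ of $L$ is
defined, $U_{e_1+c_1(z)}U_{e_1+d_1}$ is a point of $M$ with $\nu=(1,m_1,m_1)$.
Using scalars, we find that $(m_1,1,1)$ is in the image of $\nu$. In particular,
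$P$ is trivial over $K_{sep}(z)$.

At a zero of $N_{L/K}(m)$ exactly one component of $m$ vanishes, say $m_1$. So
$e_1$ is defined over the completed local ring. Over its fraction field, $P$ is
isomorphic to $\nu^{-1}(1,m_2,m_3)$, which extends to the ring. By patching, $P$
extends to a torsor over $\A^1_K$.

Over $K_{sep}$ this torsor is generically trivial. It thus reduces to a split
Borel subgroup, and is trivial. A torsor on $\A^1_K$ under a reductive $K$-group
which becomes trivial over $K_{sep}$ is constant \cite{RR}. The fiber at $0$ is
trivial, since $m(0)$ is a square. So is the fiber at $1$.
\end{proof}

\begin{lemm}\label{l:M}
The group $M$ is stably rational.
\end{lemm}

\begin{proof}
Let $X=\{(s,c,d)\in\Gm\times C^2:\ Q(c)=sQ(d)\in L^\times\}$. By
Lemma~\ref{l:Q}, its generic fiber over $\Gm$ is stably birational to the Weil
restriction from $L$ of the quadric $Q_0\perp-sQ_0$. By Springer's theorem on
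extensions of odd degree and Lemma~\ref{l:R}, we may replace the restriction by
the quadric itself. Solving for $s$ shows that $X$ is stably rational.

Replacing $d$ by $gd$ identifies $M\times X$ with the variety of $(g,s,c,d)$
such that $s\,\nu(g)^\#=Q(c)/Q(d)$. The left side equals $\nu(s'g^{-1})$, where
$s'=sN_{L/K}(\nu(g))$. By Lemma~\ref{l:norm}, the generic fiber of the
projection to $(c,d)$ is isomorphic to $\Gm\times H$. Apply Lemma~\ref{l:H}.
\end{proof}

\begin{prop}\label{p:alb}
The groups $\Aut(J)$, $\Str(J)$ and $\SL(J)$ are stably rational.
\end{prop}

\begin{proof}
For general $x$, the groups $\Aut(J/K[x])$ form a stably rational variety of
pairs $(g,x)$, of dimension $55$. For a general pair, $\ker(g-1)=K[x]$. So an
open subset of this variety embeds in the vector bundle $\ker(g-1)$, taken over
the locus in $\Aut(J)$ where the rank is $3$. As $55=52+3$, this locus is dense
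and the embedding is birational.

For $\Str(J)$, take a general pair $(u,x)\in J^2$. Let $J'$ be the isotope of
$J$ with unit $u$. It has the same structure group, and its trace form is
$T'(y,z)=T(U_u^{-1}y,z)$. Let $L\subset J'$ be generated by $x$, and let $M$ be
the corresponding group. By Lemma~\ref{l:M}, the triples $(g,u,x)$ with
$g=U_u^{-1}m$, $m\in M$, form a stably rational variety of dimension $85$.
Consider the alternating form
$$
T(gy,z)-T(gz,y)=T'(my,z)-T'(mz,y),
$$
which depends only on $g$. Its radical contains $L$, since $m$ preserves
$L\oplus C$ and is self-adjoint on $L$. It equals $L$ for general $m$, since
$m-m^{-1}$ is invertible on $C$ for general $m\in H$. So $u$ and $x$ lie in a
$3$-dimensional space determined by $g$. As $85=79+6$, our variety is birational
to a vector bundle over $\Str(J)$.

Finally, consider the pairs $(g,x)\in\Str(J)\times J$ such that $g$ multiplies
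$N$ by $N(x)$. They form the variety $\Str(J)\times\{N=1\}$. They also form
$\SL(J)\times J^\times$, since $g=N(x)U_x^{-1}$ is a solution. It remains to see
that $\{N=1\}$ is stably rational. The pairs $(u,x)$ with $u\in K[x]$ and
$N(u)=1$ form, birationally, a vector bundle over it. They also form a family of
two-dimensional tori over $J$, which is rational.
\end{proof}

\section{Equivariant birational geometry of exceptional groups}\label{s:exc}

\begin{prop}
For odd $p$, the class $BG$ is stably rational for $G=G_2(q)$, ${}^2G_2(q)$ and
${}^3D_4(q)$.
\end{prop}

\begin{proof}
The subgroup $(\Z/2)^3\subset G_2$ defining the standard grading of the
octonions is good. Indeed, the quotient parametrizes triples of anisotropic
lines of pure octonions with $l_2\perp l_1$ and $l_3\perp l_1,l_2,l_1l_2$. So
$BG_2$ is stably rational.

Octonion algebras are classified by their Rost invariants, which are killed by
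$2$, and the multiplier of $F$ is odd. Hence $F_*E\simeq E$ for all
$G_2$-torsors. The variety ${}^E\sG_F$ is then a group of rank $2$, and
$BG=BG_2$ in the first two cases.

In the last case $\sG=\Spin_8$ and $F=\tau F_q$, where the triality $\tau$ fixes
$G_2$. Let $Z$ be the center. The subgroup $G_2\times Z$ is good, being the
stabilizer of a point with open orbit in $\PP^7\times\PP^7$. The map
$z\mapsto zF(z)^{-1}$ is an automorphism of $Z$. So $BG=[(\sG_F/Z)/G_2]$. A twist
of $\sG_F/Z$ has a point, and is isomorphic to $\mathsf{PGO}^+(n)$, with $n$ the
norm of an octonion algebra $O$. This group is stably rational, because left
multiplications identify $\mathsf{GO}^+(n)$ with $O^\times\times\SO(1^\perp)$.
Again $BG=BG_2$.
\end{proof}

Call an Albert algebra $J$ \emph{admissible} if $p\ge5$, or if $p=3$ and $J$ is
reduced, or if $p=2$ and $n_J$ is hyperbolic. This property depends only on the
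norm up to similarity.

\begin{lemm}\label{l:frob}
The algebra $J^{(q)}$ is always admissible. If $J$ is admissible, then
$J^{(q)}\simeq J$.
\end{lemm}

\begin{proof}
Frobenius acts on Brauer groups as multiplication by $q$. For $p\ne3$ and a
first Tits construction $J=J(D,\mu)$, the algebra $J^{(q)}$ is therefore
$J(D,\mu)$ or $J(D^{op},\mu^{-1})$. Both are isomorphic to $J$. If $p=2$, then
$n_J^{(q)}$ contains a form $x^2+a^qy^2$, so it is hyperbolic. With (C), this
settles $p=2$.

Let $p$ be odd. Then $\phi^{(q)}\simeq\phi$ for every quadratic form $\phi$. By
(A), $J$ contains the algebra $A$ of symmetric elements of an algebra $B$ of
degree $3$ with a unitary involution. If $p=3$, then $B^{(q)}$ is split, so
$J^{(q)}$ is reduced. A reduced algebra is determined by an octonion norm and
three square classes, and these are preserved by Frobenius.

Let $p\ge5$. We may assume that the center of $B$ is a field, since otherwise
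$J$ is a first Tits construction. The algebra $B^{(q)}$ is $B$ or $B^{op}$, and
unitary involutions on $B$ are classified by a $3$-fold Pfister form
\cite[\S19]{KMRT}. Hence $A^{(q)}\simeq A$. The Rost invariant of $J$, which
consists of $f_3$ and $g_3$, is killed by $6$, and so is fixed by $q^2$. Two
Albert algebras containing $A$ and having the same $f_3$ and $g_3$ are
isomorphic \cite{PST}.
\end{proof}

Now let $J=M_3\oplus M_3\oplus M_3$ be the split first Tits construction over
$k$. Let $A=M_3^+$ be the first summand, and put
$\mathsf A=\Aut(A)=\mathsf{PGL}_3\rtimes\Z/2$. For $(x,y)\in J^2$ with $x$
regular, let $c$ be the component of $y$ in $k[x]^\perp$. Let
$\Omega\subset J^2$ be the open set $\delta(c)\ne0$.

\begin{lemm}\label{l:slice}
For an $F_4$-stable subvariety $X\subset\Omega$ we have
$$
[X/F_4]=[(X\cap A^2)/\mathsf A].
$$
\end{lemm}

\begin{proof}
Let $c'$ be the component of $c^\#$ in $C$. The discriminant of $Q$ on
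$Lc+Lc'$ is $\delta(c)$, so $L+Lc+Lc'$ has dimension $9$ on all of $\Omega$. By
(A) and continuity, it is a subalgebra. It equals $A_{c+\lambda c'}$ for general
$\lambda$, and so is conjugate to $A$. Thus $X=F_4\times^{\mathsf N}(X\cap A^2)$,
where $\mathsf N$ is the stabilizer of $A$.

The group $\mathsf N$ is an extension of $\mathsf A$ by $\SL_3$. It is generated
by the maps
$$
(a,b,b')\mapsto(gag^{-1},gbh^{-1},hb'g^{-1}),\qquad
(a,b,b')\mapsto(a^t,b'^t,b^t),
$$
with $g,h\in\SL_3$. Add the representation $A^\perp=\{(b,b')\}$. The normal
subgroup $\SL_3$ acts freely on pairs of invertible matrices, with quotient
$$
\{(u,\mu,\mu'):\ \det u=\mu\mu'\ne0\},\qquad u=bb'.
$$
The map $(u,\mu,\mu',z)\mapsto(zu,z\mu,z\mu')$ identifies the product of this
quotient and $\Gm$ with an open subset of a representation of $\mathsf A$.
\end{proof}

\begin{prop}\label{p:F4}
The class $BF_4(q)$ is stably rational.
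\end{prop}

\begin{proof}
By Proposition~\ref{p:alb} and Lemma~\ref{l:frob}, ${}^E\sG_F$ has property (R),
and has a point exactly when ${}^EJ$ is admissible.

\emph{Let $p\ge5$.} Then $BG=BF_4=B\mathsf A$. (Over $\C$, the stable
rationality of $BG_2$ and $BF_4$ goes back to \cite{Bo}.) Diagonalizing an
element of $A$ reduces $\mathsf A$ to
$\mathsf T\rtimes(\mathfrak S_3\times\Z/2)$, with $\mathsf T$ the diagonal
torus. This torus acts freely on general matrices with zero diagonal. The
quotient is $n_1n_2n_3=\mu\mu'$, where $n_1=c_{23}c_{32}$, and so on, and
$\mu,\mu'$ are the two cyclic products of entries. Scaling by $\Gm$ linearizes
it, as above. So $BG=B(\mathfrak S_3\times\Z/2)$, which is stably rational.

\emph{Let $p=3$.} The projective cubic $N=0$ has a point exactly when the
algebra is reduced. It is then rational, since $N$ is linear in a diagonal
entry. By Lemma~\ref{l:R}, $BG=[X/F_4]$, where $X\subset\Omega$ is given by
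$N(x)=0$. Apply Lemma~\ref{l:slice} and diagonalize $x$, with the eigenvalue $0$
in first place. The previous computation gives $BG=B(\mathfrak S_2\times\Z/2)$.

\emph{Let $p=2$.} Let $X_0\subset J$ consist of the invertible $x$ with
characteristic polynomial $z^3-N(x)$. A twist of $X_0$ is open in the cone over
a smooth quadric. Over a reducing extension of odd degree it contains
$\operatorname{diag}(1,\omega,\omega^2)$, with $\omega$ a primitive cube root of
unity. By Springer's theorem, it is rational.

For $x\in{}^EX_0$ the algebra $L$ is cyclic, so $Q$ is similar to
$n_J\otimes L$, by Lemma~\ref{l:Q}. Hence the Weil restriction of the quadric
$Q=0$ has a point exactly when the Albert algebra is admissible. Apply
Lemma~\ref{l:R} over the function field of ${}^EX_0$. We get $BG=[X/F_4]$, where
$X\subset\Omega$ is given by $x\in X_0$ and $Q(c)=0$.

In $X\cap A^2$, conjugate $x$ to a multiple of
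$\operatorname{diag}(1,\omega,\omega^2)$. Then $c_{ij}c_{ji}=0$ and
$\det c\ne0$, so $c$ is supported on a $3$-cycle. The pairs of lines $(kx,kc)$
thus form a single $\mathsf A$-orbit, with stabilizer $(\Z/3)^2$. The fiber over
such a pair is open in a representation. So $BG=B(\Z/3)^2$.
\end{proof}

\begin{prop}
The class $B\,{}^2F_4(q)$ is stably rational.
\end{prop}

\begin{proof}
Here $F^2=F_q$, with $q$ an odd power of $2$. Let $F_*E\simeq E$. By
Lemma~\ref{l:frob} and (C), ${}^EJ=J(D,\mu)$. Its Rost invariant
$\pm[D]\cup(\mu)$ is killed by $3$ and fixed by $q\equiv-1\pmod3$, so it
vanishes. By the Merkurjev--Suslin theorem, $\mu$ is a reduced norm, and $E$ is
trivial. Apply Corollary~\ref{c:triv}.
\end{proof}

Let $\theta(g)$ be the inverse of the adjoint of $g\in\Str(J)$ with respect to
$T$. This outer automorphism fixes $F_4$ and inverts scalars.

\begin{prop}\label{p:E6}
Let $\sG$ be $\SL(J)$ or $\Str(J)$, and let $F$ be $F_q$ or $\theta F_q$. Then
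$B\sG^F=BF_4(q)$. In particular, Theorem~\ref{thm:main} holds for $E_6(q)$ and
${}^2E_6(q)$.
\end{prop}

\begin{proof}
The subgroups $F_4\subset\Str(J)$ and $F_4\times\mu_3\subset\SL(J)$ are good:
the quotients are open in $J$ and $\PP(J)$. The group $\mu_3$ acts on $\SL(J)_F$
through $\zeta\mapsto\zeta^{1\mp q}$. If this action is trivial, we may omit
$\mu_3$, since $B\mu_3$ is stably rational. Otherwise it is free, with quotient
$\Str(J)/\Gm$.

In all cases $B\sG^F=[Y/F_4]$, where ${}^EY$ parametrizes the isometries, the
similarities, or the similarities up to scalars, from the norm of
$({}^EJ)^{(q)}$ to that of ${}^EJ$. By Proposition~\ref{p:alb} and
Lemma~\ref{l:frob}, ${}^EY$ has property (R), and has a point exactly when
${}^EJ$ is admissible. Apply Lemma~\ref{l:R}.
\end{proof}

The following case completes the proof of Theorem~\ref{thm:main}.

\begin{prop}
For $p=2$, the class $BE_7(q)$ is stably rational.
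\end{prop}

\begin{proof}
Let $X=\sG/\mathsf P\subset\PP^{55}$ be the closed orbit in the minuscule
representation. A Levi subgroup $\mathsf L\subset\mathsf P$ is isomorphic to
$\Str(J)$, and the big cell of $X$ is $J$, embedded by
$x\mapsto(1,x,x^\#,N(x))$.

We claim that ${}^EX$ has a point if $K$ is perfect. The identity component of
the reduced stabilizer of a general point of $\PP^{55}$ is conjugate to
$E_6\subset\mathsf L$ \cite{GL}. It fixes exactly two points of $X$. So ${}^EX$
has a point over a quadratic \'etale algebra, and becomes rational over it. We
can therefore choose a Galois-stable set of four points in general position.
Over $\bar K$ these are $\infty,0,1,x$, with $x\in J$ regular. Their reduced
pointwise stabilizer is $\Aut(J/\bar K[x])$. The unique component of its fixed
locus which contains them is the closure of $\bar K[x]$, namely $(\PP^1)^3$.
This component descends to the Weil restriction of a conic. Conics over perfect
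fields of characteristic $2$ have points, and the claim follows.

By Lemma~\ref{l:perf}, ${}^EX$ is rational whenever ${}^E\sG_F$ has a point. As
$\sG/\mathsf L$ is open in $X^2$, we get $BG=[\sG_F/\mathsf L]$. The big cell
$\mathsf U^-\times\mathsf L\times\mathsf U^+$ of $\sG$ is stable under
$\mathsf L$, which acts linearly on the vector groups $\mathsf U^\pm$. Hence
$BG=[\mathsf L_F/\mathsf L]$, and Proposition~\ref{p:E6} applies.
\end{proof}

\section{Stable cohomology}\label{s:st}

In this section $\ell\ne p$ and $\sG=E_8$. A class $\alpha\in H^i(G,\Z/\ell)$
can be evaluated on $G$-torsors over fields. It vanishes in stable cohomology if
and only if all its values vanish.

It suffices to prove identities between such values over fields containing $\C$.
Indeed, identify $\C$ with an algebraic closure of the fraction field of the
Witt ring $W(k)$. Torsors under finite groups and points of smooth schemes lift
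from $K\supset k$ to a Cohen ring $R$ of $K$. The group
$H^*(K,\Z/\ell)=H^*(R,\Z/\ell)$ injects into the cohomology of the field
$R\otimes_{W(k)}\C$.

Let $U$ be a smooth complex variety, viewed as a finite complex, and let $U'$ be
its $16$-skeleton. A statement holds \emph{generically} if it holds after
pullback to a dense Zariski open subset of $U$. By the norm residue theorem
\cite{Vo}, every class in $H^*(U,\Z/\ell^n)$ is generically a sum of symbols,
i.e., of products of classes of units $U\to\C^\times$.

\begin{lemm}\label{l:gen}
\begin{enumerate}
\item Torsion classes in $H^*(U,\Z_\ell)$ vanish generically. So do the values
of Steenrod operations of positive degree.
\item The Chern character of a class in $K^{-1}(U',\Z_\ell)$ is generically
integral.
\end{enumerate}
\end{lemm}

\begin{proof}
Symbols are pulled back from tori, so they are killed by Bockstein and Steenrod
operations. This gives (1); cf.\ \cite{CTV}.

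In dimension at most $16$ there is a universal $e$ with two properties:
$\ell^e\,ch$ is integral, and every class divisible by $\ell^e$ survives in the
Atiyah--Hirzebruch spectral sequence. The leading term of a given class in
$K^{-1}$ is generically a sum of symbols and of a multiple of $\ell^{2e}$. Each
summand is the leading term of a class with integral Chern character. Subtract
these classes and use induction on the filtration.
\end{proof}

Let $\cG$ and $\mathcal B$ be the $\ell$-completions of $E_8(\C)$ and of the
classifying space of $G=E_8(q)$. We recall the following results.

\begin{itemize}
\item For $i\le15$, the group $\pi_i(\cG)$ is $\Z_\ell$ if $i=3,15$, and zero
otherwise.
\item As an algebra over the Steenrod algebra, $H^*(\cG,\Z/\ell)$ is generated
by two classes $x_3,x_{15}$, in all degrees if $\ell=2$, and in degrees at most
$22$ if $\ell=3$. We have $H^{12}(\cG,\Z/3)=0$. Restriction to $E_7$ is
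surjective modulo $2$. See \cite{MT}.
\item The space $\mathcal B$ is the homotopy equalizer of the identity and of an
Adams operation $\psi=\psi^q$ on $B\cG$, compatibly with homomorphisms defined
over $\F_q$ \cite[Theorem 12.2]{Fr}. So we have a fibration
$\cG\to\mathcal B\to B\cG$, in which $y\in\cG$ acts on the fiber by
$g\mapsto yg\psi(y)^{-1}$. On $\pi_3$ and $\pi_{15}$, $\psi$ acts by $q^2$ and
$q^8$.
\end{itemize}

\begin{prop}\label{p:low}
For odd $q$ and $G=E_7(q)$ or $E_8(q)$, we have $H^i_{k,s}(G,\Z/2)=0$ for all
$i>0$. For $p\ne3$, we have $H^i_{k,s}(E_8(q),\Z/3)=0$ for $4\le i\le22$. Both
statements also hold over $\C$.
\end{prop}

\begin{proof}
Let $\ell=2$ or $3$, and let $f:U\to\mathcal B$ classify an $E_8(q)$-cover. We
shrink $U$ whenever needed.

\emph{Step 1.} Let $Y\to U$ be the principal $\cG$-fibration induced by
$U\to B\cG$. Then $f$ lifts to an equivariant map $\pi:Y\to\cG$. The
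obstructions to a section of $Y$ over $U'$ lie in $H^4(U,\Z_\ell)$ and
$H^{16}(U,\Z_\ell)$. Rationally, they are characteristic classes, and these come
from a finite group. So they are torsion, and vanish generically. Over $U'$ we
thus have
$$
Y=U'\times\cG,\qquad\pi(x,y)=y\,g(x)\,\psi(y)^{-1},
$$
for some $g:U'\to\cG$.

For $h:U'\to\cG$, let $c_j(h)$ be the component of degree $2j-1$ of the Chern
character of $\mathrm{Ad}\circ h\in K^{-1}(U',\Z_\ell)$. It is additive in $h$,
and integral by Lemma~\ref{l:gen}. We have $c_2(h)=\pm60\,u(h)$, where $u(h)$ is
the pullback of the generator of $H^3(\cG,\Z_\ell)$.

Moreover, $c_8$ is an isomorphism $\pi_{15}(\cG)\to\Z_\ell$. To see this, induce
the tangent bundle of $S^{16}$ along $\Spin_{16}\to E_8$. The adjoint bundle is
the sum of a stably trivial bundle and a half-spin bundle, and the latter
generates $\tilde K(S^{16})$.\emph{Step 2: $c_j(g)$ is divisible by $q^j-1$, for $j=2,8$.} The adjoint
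representation maps $\mathcal B$ to the homotopy fiber of $1-\psi$ on the
completion of $B\mathsf U$. As $1-\psi$ is rationally invertible, this fiber
maps to the homotopy fiber of rationalization. We obtain a class
$\xi\in\tilde K^{-1}(\mathcal B,\Q_\ell/\Z_\ell)$. On $U'$, the class $f^*\xi$
is the reduction of $(1-\psi)^{-1}(\mathrm{Ad}\circ g)$.

The Bockstein identifies the group containing $\xi$ with
$\tilde K^0(\mathcal B,\Z_\ell)$. By Atiyah's completion theorem and Brauer
induction, $\xi$ is therefore a $\Z_\ell$-combination of transfers of classes
pulled back along characters of subgroups of $G$. On the corresponding cover of
$U$, such a character generically factors through a unit, hence through $S^1$.
So $f^*\xi$ is the reduction of a rational class whose Chern character is
concentrated in degree $1$. Two rational classes with the same reduction differ
by an integral class. Now apply Lemma~\ref{l:gen}(2).

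In particular, $\ell$ divides $c_8(g)$. If $\ell=2$, then $8\mid q^2-1$, so
$g^*x_3=0$.

\emph{Step 3: $g^*x_{15}=0$.} By Lemma~\ref{l:gen}(1), every $h^*$ vanishes in
degrees $4,\dots,14$. Hence $h^*x_{15}$ is additive in $h$. Write $u(g)$ as a
sum of symbols plus $\ell v$. Each symbol is $u(h_i)$, for a map $h_i$ factoring
through $S^3$. Also $v=u(h_0)$ for some $h_0$, since the obstruction in degree
$16$ is torsion. Then
$$
g=h_0^\ell h_1\cdots h_r\,g',
$$
where $g'$ lifts to the $14$-connected cover of $\cG$. So
$g^*x_{15}=g'^*x_{15}$. By Step 1, this is a multiple of the reduction of
$c_8(g')=c_8(g)-\ell c_8(h_0)$, which is zero.

\emph{Step 4.} The map $\psi^*$ fixes $x_3$, and hence all classes of degree
less than $15$. It acts trivially on $\pi_{15}/\ell$, which detects $x_{15}$. So
$\psi^*x_{15}-x_{15}$ is primitive, decomposable and of odd degree. It therefore
vanishes. The formula for $\pi$ now gives
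$$
\pi^*x_3=g^*x_3,\qquad
\pi^*x_{15}\in g^*x_3\otimes H^{12}(\cG,\Z/\ell)=0.
$$
These identities hold on all of $Y$, since restricting to $U'$ does not change
its cohomology in degrees at most $15$. By Lemma~\ref{l:gen}(1), $\pi^*$
vanishes in all positive degrees if $\ell=2$, and in degrees $4,\dots,22$ if
$\ell=3$. So, for $\alpha$ of such a degree, $f^*\alpha$ vanishes on $Y$.

On the other hand, $x_3$ and $x_{15}$ extend from the fiber to $Y$. By the
Leray--Hirsch argument, $H^i(U,\Z/\ell)\to H^i(Y,\Z/\ell)$ is injective in the
same range. Thus $f^*\alpha=0$.

For an $E_7(q)$-cover, the corresponding $Y$ and $\pi$ map to those of the
induced $E_8(q)$-cover. Since restriction to $E_7$ is surjective modulo $2$, the
vanishing of $\pi^*$ and the injectivity both carry over.
\end{proof}

To reach higher degrees at odd primes, we show that the value of a class depends
only on the underlying $\sG$-torsor.

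\begin{lemm}\label{l:loop}
Let $S\subset\sG(W(k))$ be a finite $\ell$-group, acting on $\sG$ by
conjugation, and let $\alpha\in H^*_S(\sG,\Z/\ell)$. For an $S$-torsor $E$ over
$K$ and $g\in{}^E\sG(K)$, we have $\alpha(E,g)=\alpha(E,1)$.
\end{lemm}

\begin{proof}
The cohomology of a split reductive group scheme is constant and commutes with
base change, away from $\ell$. So $\alpha$ lifts, and we may work over $\C$.
Spread out $E$ and $g$ over $U$. Let $\Pi\to U$ be the fibration of paths from
$1$ to $g$ in the fibers of ${}^E\sG$. The two values agree on $\Pi$. The fiber
$\Omega E_8(\C)$ has torsion-free cohomology, by Bott's theorem, and the
monodromy is trivial.

The fundamental representations define a map $\rho:\sG\to\prod\SL_{n_i}$ which
is surjective on rational cohomology. Generically, the associated vector bundles
are trivial, and $\rho(g)$ is a product of elementary matrices, hence is
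null-homotopic. We get a map $\Pi\to\Omega\prod\SL_{n_i}(\C)$ which restricts to
$\Omega\rho$ on the fiber. So the Serre spectral sequence of $\Pi\to U$
degenerates rationally.

In the limit over open subsets of $U$, its $\ell$-adic $E_2$-term is
torsion-free. It therefore degenerates, and so does its reduction modulo $\ell$.
Hence pullback to $\Pi$ is injective in the limit.
\end{proof}

A field is \emph{$\ell$-closed} if all its finite extensions have $\ell$-power
degree. Passing to an $\ell$-closure is injective on cohomology modulo $\ell$.

\begin{prop}\label{p:high}
Let $\ell\in\{3,5\}$, $q\equiv\pm1\pmod\ell$, and $G=E_8(q)$. Over an
$\ell$-closed field, every $\sG$-torsor is induced from $G$. Moreover,
$H^i_{k,s}(G,\Z/\ell)=0$ for all $i>3$.
\end{prop}

\begin{proof}
Let $\mathsf T$ be the split maximal torus, $W_\ell$ an $\ell$-Sylow subgroup of
the Tits lift of the Weyl group, and $S=\mathsf T[\ell]\rtimes W_\ell$. The
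standard lift $w$ of $-1$ is central in the Tits group. Taking $F=F_q$ or
$\operatorname{Int}(w)F_q$, according to the sign, we have $S\subset G$.

Over an $\ell$-closed field $K$, every $\sG$-torsor reduces to the normalizer of
$\mathsf T$, hence to $\mathsf T\rtimes W_\ell$. Let $\mathsf T'$ be a twist of
$\mathsf T$ by a $W_\ell$-torsor. Multiplication by $60$ on $\mathsf T'$ equals
$\sum_r r^\vee\circ r$, summed over the roots, and so factors through a
quasi-trivial torus. Thus the $\ell$-primary group $H^1(K,\mathsf T')$ is killed
by $\ell$, and the torsor reduces to $S$.

The essential $\ell$-dimension of $E_8$ is $d=22$ for $\ell=3$ and $d=3$ for
$\ell=5$, in every characteristic other than $\ell$ \cite[Table 2]{GOY}. So the
$\sG$-torsor underlying a given $G$-torsor over $K$ descends to a subfield $K_0$
of transcendence degree at most $d$. We may take $K_0$ algebraically closed in
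$K$. It is then $\ell$-closed, and the descended torsor reduces to an $S$-torsor
$E$.

By \eqref{e:lang}, our $G$-torsor is given by a point $g\in{}^E\sG(K)$, and each
class in $H^i(G,\Z/\ell)$ pulls back to $H^i_S(\sG,\Z/\ell)$. By
Lemma~\ref{l:loop}, its value is the value at $(E,1)$, which comes from $K_0$.
So it vanishes for $i>d$. The remaining degrees are covered by
Proposition~\ref{p:low}.
\end{proof}

\section{Unramified cohomology}\label{s:un}

\begin{proof}[Proof of Theorem~\ref{thm:coho}]
By Theorem~\ref{thm:main}, we may assume that $G$ is $E_7(q)$ or $E_8(q)$. The
case $\ell=p$ is clear, since $G$ is perfect and fields of characteristic $p$
have $p$-cohomological dimension at most $1$. The case $\ell=2\ne p$ is
Proposition~\ref{p:low}. Let $\ell\ne2,p$, and let $\alpha$ be an unramified
class of positive degree.

Let $\ell>3$ in type $E_7$, or $\ell>5$ in type $E_8$. Then every $\sG$-torsor
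splits over an extension of degree prime to $\ell$ \cite{Ti}. So, as in
\cite{BPT}, every $G$-torsor becomes a fiber of the Lang map over such an
extension. The base of this map is rational, and hence $\alpha=0$.

By restriction and transfer, $\alpha=0$ also whenever $G$ has a subgroup $G'$ of
index prime to $\ell$ with $BG'$ stably rational. For $E_7(q)$ and $\ell=3$, take
the Levi subgroup of order $(q-\varepsilon)|E_6^\varepsilon(q)|$, where
$q\equiv\varepsilon\pmod3$, and use Proposition~\ref{p:E6}. For $E_8(q)$,
$\ell=5$ and $q\equiv\pm2\pmod5$, take the subgroup $\SU_5(q^2)$ of \cite{LSS}.
In both cases the order formulas show that the index is prime to $\ell$.

We are left with the situation of Proposition~\ref{p:high}, in degrees at most
$3$. The space $\mathcal B$ is $2$-connected, with $\pi_3=\Z_\ell/(q^2-1)$. So
we may assume that $\alpha$ has degree $3$, and the group
$H^3(G,\Q_\ell/\Z_\ell)$ is cyclic.

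The Rost invariant is represented by a class in the \'etale motivic cohomology
group $H^4(-,\Z(2))$ of the classifying stack of $\sG$ \cite{Me}. So the
restriction $r$ to $G$ of its $\ell$-part comes from $H^3(G,\Q_\ell/\Z_\ell)$.
The values of $r$ are killed by $\ell$, since the Rost invariant has order $60$.

Over $k((a))((b))((c))$ there is a $\sG$-torsor whose Rost invariant is a
nonzero multiple of the symbol $(a,b,c)$ modulo $\ell$ \cite{Ga}. Over an
$\ell$-closure it is induced from $G$. The absolute Galois group of this field
is abelian, so the torsor comes from an abelian $\ell$-subgroup of $G$. Such a
subgroup has no unramified cohomology in positive degrees. Thus $r$ has order
$\ell$ and is ramified.

By the Merkurjev--Suslin theorem, $H^3(K,\Z/\ell)$ injects into
$H^3(K,\Q_\ell/\Z_\ell)$, for $K=k(V)^G$. There $\alpha$ and $r$ lie in a common
cyclic group, so $\alpha$ is a multiple of $r$. Being unramified, it is zero.
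\end{proof}

\end{document}
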